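\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\jj}{\mathsf j}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Id}{\operatorname{Id}}

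\title[The total curvature conjecture for pinched curvature operators]{The total curvature conjecture holds when the curvature operator is $1/5$-pinched}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the total curvature conjecture, in every dimension, for Cartan--Hadamard manifolds whose curvature operator is pointwise $1/5$-pinched, possibly after the addition of a four-form. In such a manifold every convex hypersurface has total Gauss--Kronecker curvature at least that of a Euclidean sphere, and the sharp Chern--Lashof inequality holds in all codimensions. The pinching previously known to suffice in all dimensions concerns the sectional curvature, and its constant tends to one as the dimension grows.

We show that the polynomial describing the Mathai--Quillen Thom form on gradient graphs is hyperbolic. For this we extend it from real symmetric to quaternionic Hermitian matrices. A multiple root would produce a Lorentzian functional that annihilates the curvature, whereas a quaternionic sum of squares shows that every such functional is positive on a strictly pinched curvature. An explicit functional in dimension eight shows that $1/5$ is the best constant for the quaternionic statement.
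\end{abstract}
\maketitle

\section{Introduction}

\subsection{The total curvature conjecture}
A Cartan--Hadamard manifold $M^n$, $n\ge2$, is a complete simply connected Riemannian manifold with sectional curvature $K\le0$. A convex hypersurface $\Gamma\subset M$ is the boundary of a compact convex set with nonempty interior. When $\Gamma$ is of class $C^{1,1}$, its total curvature $\cG(\Gamma)$ is the integral of the determinant of its shape operator. In general $\cG(\Gamma)$ is defined as the limit of the total curvatures of the outer parallel hypersurfaces.

In $\RR^n$ the integrand is the Jacobian of the Gauss map, so $\cG(\Gamma)$ equals the volume $|S^{n-1}|$ of the unit sphere. The following problem goes back to Willmore and Saleemi \cite{WS} and to Gromov \cite[p.~66]{BGS}.

\begin{conjecture}\label{conj}
Every convex hypersurface $\Gamma$ in a Cartan--Hadamard manifold $M^n$ satisfies $\cG(\Gamma)\ge|S^{n-1}|$.
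\end{conjecture}

Small geodesic spheres show that the constant cannot be increased in any $M$.

\subsection{Relation to isoperimetry and to the Chern--Lashof inequality}
Conjecture~\ref{conj} implies the Euclidean isoperimetric inequality in Cartan--Hadamard manifolds \cite{Kleiner,GSp}. That inequality has recently been obtained by other methods; see the references in \cite{GS}.

There is also a version in higher codimension. Let $N$ be a closed manifold with $1\le\dim N<n$, smoothly immersed in $M$. Write $\nu^1N$ for its unit normal bundle and $S_v$ for its shape operator in the direction $v$. Chern and Lashof \cite{CL} proved that
\begin{equation}\label{eq:CL}
 \int_{\nu^1N}|\det S_v|\ge2\,|S^{n-1}|
\end{equation}
when $M=\RR^n$, and the question of Willmore and Saleemi is whether this persists when $K\le0$. For the boundary of a smooth convex body, \eqref{eq:CL} is the inequality of Conjecture~\ref{conj}.

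\subsection{Main and previous results}
We regard the curvature operator $\cR$ as a symmetric form on $\Lambda^2T_xM$, normalized so that $\cR(e\wedge e',e\wedge e')=K(e,e')$ for orthonormal $e,e'$. A four-form $\omega$ also defines a symmetric form on $\Lambda^2T_xM$. Adding it to $\cR$ does not change the sectional curvatures, a freedom first exploited by Thorpe \cite{Thorpe}; see also \cite{BM}.

\begin{theorem}\label{thm:main}
Let $M^n$ be a Cartan--Hadamard manifold. Suppose that at each point there are a number $a\ge0$ and a four-form $\omega$ for which one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $-5a\Id\le\cR+\omega\le-a\Id$;
\item $\cR+\omega\le-a\Id$ and $K\ge-2a$.
\end{enumerate}
Then $\cG(\Gamma)\ge|S^{n-1}|$ for every convex hypersurface $\Gamma\subset M$, and \eqref{eq:CL} holds for every closed immersed submanifold of $M$.
\end{theorem}

The data $a$ and $\omega$ may depend on the point in an arbitrary way. Taking $\omega=0$ in (i), we obtain the conjecture whenever the eigenvalues of the curvature operator are pointwise $1/5$-pinched, and in particular when they are quarter-pinched.

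Conjecture~\ref{conj} follows from the Gauss--Bonnet theorem for $n\le3$, and it is known in hyperbolic space \cite{Borbely}. Ghomi proved it under a nullity assumption \cite{GhomiNullity}, and under sectional pinching when $n=4,5$ or when $\Gamma$ has small diameter \cite{GhomiPinched}. The closest work to ours is that of Ghomi and Stavroulakis \cite{GS}. They establish the conjecture for $n=4$, for symmetric spaces, and for manifolds of nonpositive cosectional curvature in the sense of Petrunin \cite{Petrunin}. The last condition says that $-\cR$ is a sum of squares of decomposable two-forms. They show that it covers the locally conformally flat case and the pointwise pinching
\[
 K_{\max}\le\frac{n-2}{n+1}\,K_{\min}.
\]

Our proof applies to a class that strictly contains the cosectional one. Call an algebraic curvature operator \emph{pinched} if it satisfies (i) or (ii). Call it \emph{admissible} if it is a finite sum of pinched curvature operators on subspaces, each extended to the whole space by orthogonal projection.

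\begin{theorem}\label{thm:general}
The conclusions of Theorem~\ref{thm:main} hold in every Cartan--Hadamard manifold whose curvature operator is admissible at each point.
\end{theorem}

Using only two-dimensional subspaces gives exactly nonpositive cosectional curvature. Admissibility is also preserved by Riemannian products. Remark~\ref{rem:example} gives manifolds that satisfy (i) but whose curvature operator is not even nonpositive. We do not settle Conjecture~\ref{conj} in general, and we do not obtain a dimension-independent constant for pinching of the sectional curvature alone.

The geometric framework is due to \cite{GS}. On the graph of a gradient, the Thom form of Mathai and Quillen \cite{MQ} is a Gaussian weight times a polynomial $P$ in the Hessian, whose leading term is the determinant. If $P$ is hyperbolic in the sense of G\aa rding \cite{Garding}, an envelope construction compares the Thom form with the total curvature. We carry out this comparison in Section~\ref{sec:geometry}.

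Our contribution is the proof that $P$ is hyperbolic. We deform the curvature to that of hyperbolic space and show that real roots never collide along the way. The obstruction to a collision is read from the lowest-order Taylor term of $P$, its localization in the terminology of \cite{ABG}. Control of multiple roots is familiar from the study of the backward heat flow on real entire functions \cite{deBruijn,CSV}, and the preservation of zero-free regions by differential operators underlies \cite{LS}. To see the curvature operator on two-forms in this argument, we allow the Hessian to be a quaternionic Hermitian matrix (Section~\ref{sec:algebra}). Two-forms then appear as imaginary parts, and the Lorentzian signature of the localization controls them up to an error of rank three. Section~\ref{sec:positivity} estimates this error independently of $n$, and Section~\ref{sec:roots} performs the deformation.

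\subsection{AI use}
This article was written by an AI system. None of its arguments relies on computer calculation.

\section{The Thom polynomial extends to quaternionic matrices}\label{sec:algebra}

This section defines the polynomial $P$ and expresses its curvature term through squares of quaternionic Hermitian matrices. All constructions take place on a Euclidean space $V=\RR^n$ and are independent of the choice of orthonormal basis $e_1,\dots,e_n$.

\subsection{Curvature operators and four-forms}
We identify a skew-symmetric matrix $F$ with $\sum_{i<j}F_{ij}\,e_i\wedge e_j\in\Lambda^2V$, so that $|F|^2=\sum_{i<j}F_{ij}^2$. For a symmetric form $\sigma$ on $\Lambda^2V$, put $\sigma_{ijkl}=\sigma(e_i\wedge e_j,e_k\wedge e_l)$ and
\[
 \sigma^\flat_{ijkl}=\sigma_{ijkl}-\tfrac13\bigl(\sigma_{ijkl}+\sigma_{jkil}+\sigma_{kijl}\bigr).
\]
The map $\sigma\mapsto\sigma^\flat$ is the projection onto algebraic curvature operators whose kernel consists of the four-forms. For $F\in\Lambda^2V$,
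\begin{equation}\label{eq:flat}
 (F\otimes F)^\flat=\tfrac23\,F\otimes F+\tfrac13\,\Lambda^2F,
 \qquad (\Lambda^2F)_{ijkl}:=F_{ik}F_{jl}-F_{il}F_{jk}.
\end{equation}

\subsection{Quaternionic Hermitian matrices as bivectors}
We recall the standard description of the Moore determinant as a Pfaffian; compare \cite{Dyson,AV}. Let $E=V\otimes\CC^2$, with unitary basis $\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n$. Let $\jj$ be the antilinear map with $\jj\xi_i=\eta_i$ and $\jj\eta_i=-\xi_i$. Products of elements of $E$ are exterior products. The map $\jj$ extends multiplicatively to an antilinear involution of the commutative algebra $\Lambda^{\mathrm{even}}E$, and we call its fixed elements \emph{real}. Let $\cH$ be the space of real elements of $\Lambda^2E$.

The linear map $T\colon\Lambda^2E\to\operatorname{End}E$ given by
\[
 T(uw)=w\,(\jj u)^*-u\,(\jj w)^*
\]
identifies $\cH$ with the Hermitian operators that commute with $\jj$, that is, with the quaternionic Hermitian matrices. We write $X\succeq0$ or $X\succ0$ when $T(X)$ is positive semidefinite or positive definite. The element $I=\sum_i\xi_i\eta_i$ corresponds to the identity. For a unit vector $v$, the element $v\,\jj v$ corresponds to the orthogonal projection onto the span of $v$ and $\jj v$.

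By the spectral theorem every $X\in\cH$ can be written as
\begin{equation}\label{eq:spectral}
 X=\sum_{i=1}^n\lambda_i\pi_i,\qquad
 \lambda_i\in\RR,\quad \pi_i=v_i\,\jj v_i,\quad \sum_i\pi_i=I.
\end{equation}
Note that $\pi_i^2=0$ in $\Lambda E$. Let $\Ber\colon\Lambda E\to\CC$ take the coefficient of $\xi_1\eta_1\cdots\xi_n\eta_n=I^n/n!=\pi_1\cdots\pi_n$. It is real on real elements, and $\Ber e^X=\lambda_1\cdots\lambda_n$ is the Moore determinant of $X$.

A real symmetric matrix $H$ is identified with $\sum_{i,j}H_{ij}\xi_i\eta_j\in\cH$. To $F\in\Lambda^2V$ we attach $\alpha=\sum_{i<j}F_{ij}\xi_i\xi_j$ and the three real elements
\[
 X_1(F)=\ii\sum_{i,j}F_{ij}\xi_i\eta_j,\qquad
 X_2(F)=\alpha+\jj\alpha,\qquad
 X_3(F)=\ii\,(\alpha-\jj\alpha).
\]
The definition of $T$ gives
\begin{equation}\label{eq:pauli}
 T(H)=H\otimes1,\qquad T(X_b(F))=\ii\,F\otimes\tau_b,
\end{equation}
where
\[
 \tau_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
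 \tau_2=\begin{pmatrix}0&\ii\\-\ii&0\end{pmatrix},\qquad
 \tau_3=\begin{pmatrix}0&-1\\-1&0\end{pmatrix}
\]
are anticommuting Hermitian involutions. Counting dimensions, each element of $\cH$ is uniquely of the form $H+\sum_bX_b(F_b)$.

\subsection{The curvature term as a combination of squares}
For a symmetric form $\sigma$ on $\Lambda^2V$, set
\[
 \widehat\sigma=\sum_{i<j,\ k<l}\sigma_{ijkl}\,\xi_i\eta_k\xi_j\eta_l .
\]
This is a real element of $\Lambda^4E$, and $\widehat{\Id}=I^2/2$. The \emph{Thom polynomial} of an algebraic curvature operator $\cR$ is
\begin{equation}\label{eq:P}
 P_\cR(X)=\Ber\exp\bigl(X+\widehat\cR\,\bigr),\qquad X\in\cH.
\end{equation}
On real symmetric matrices, $P_\cR(H)$ equals $\det H$ plus terms of degree at most $n-2$. For example, $P_\cR(H)=\det H+K$ when $n=2$.

\begin{lemma}\label{lem:squares}
If $\sigma=\sum_rc_r\,F_r\otimes F_r$ with $c_r\in\RR$ and $F_r\in\Lambda^2V$, then
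\[
 \widehat{\sigma^\flat}=-\frac16\sum_rc_r\sum_{b=1}^3X_b(F_r)^2 .
\]
\end{lemma}

\begin{proof}
By linearity we may take $\sigma=F\otimes F$. The monomial $\xi_i\eta_k\xi_j\eta_l$ is skew in $i,j$ and in $k,l$, so $X_1(F)^2=-2\,\widehat{\Lambda^2F}$. Since $\xi_i\xi_j\eta_k\eta_l=-\xi_i\eta_k\xi_j\eta_l$, we also have
\[
 X_2(F)^2+X_3(F)^2=4\,\alpha\,\jj\alpha=-4\,\widehat{F\otimes F}.
\]
Adding these identities and using \eqref{eq:flat} proves the lemma.
\end{proof}

\section{Lorentzian functionals and curvature positivity}\label{sec:positivity}

Let $L$ be a real linear functional on the real elements of $\Lambda^4E$. We call $L$ \emph{Lorentzian} if
\begin{enumerate}[label=(L\arabic*)]
\item $L(XY)\ge0$ for all $X,Y\succeq0$;
\item the quadratic form $X\mapsto L(X^2)$ on $\cH$ has at most one positive eigenvalue.
\end{enumerate}
Such functionals will arise at multiple roots in Section~\ref{sec:roots}. The curvature hypothesis enters the paper only through the following inequality.

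\begin{proposition}\label{prop:positivity}
If $\cR$ is admissible and $L$ is Lorentzian, then $L(-\widehat\cR)\ge0$.
\end{proposition}

We first estimate the three bivectors that account for the positive direction of $L$.

\begin{lemma}\label{lem:bivectors}
Let $L$ be Lorentzian with $L(I^2)=1$. Put $\ell(X)=L(IX)$, and define $\Phi_1,\Phi_2,\Phi_3\in\Lambda^2V$ by $\langle\Phi_b,F\rangle=\ell(X_b(F))$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\Phi_1|^2+|\Phi_2|^2+|\Phi_3|^2\le3/4$;
\item each $\Phi_b$ is a combination of unit decomposable bivectors with nonnegative coefficients of sum at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell(X)=\tr(G\,T(X))$, where $G$ is a Hermitian operator commuting with $\jj$ and the trace is taken over $\CC$. Then $\tr G=\ell(I)=1$. Let $v$ be a unit vector and $\pi=v\,\jj v$, so that $\ell(\pi)=2\langle Gv,v\rangle$. Both $\pi$ and $I-\pi$ are positive semidefinite, and $\pi^2=0$. Hence (L1) gives
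\[
 \ell(\pi)\ge0,\qquad 1-2\ell(\pi)=L\bigl((I-\pi)^2\bigr)\ge0 .
\]
Thus the eigenvalues of $G$ lie in $[0,1/4]$, and
\begin{equation}\label{eq:purity}
 \tr G^2\le\tfrac14 .
\end{equation}

Decompose $G=G_0+\sum_b\ii\,F_b\otimes\tau_b$, with $G_0=H\otimes1$, as in \eqref{eq:pauli}. Then $\ell(X_b(F))=4\langle F_b,F\rangle$, so $\Phi_b=4F_b$ and
\begin{equation}\label{eq:split}
 \tr G^2=\tr G_0^2+4\sum_b|F_b|^2=\tr G_0^2+\frac14\sum_b|\Phi_b|^2 .
\end{equation}
Since the $\tau_b$ anticommute,
\[
 G_0=\frac14\Bigl(G+\sum_b(1\otimes\tau_b)\,G\,(1\otimes\tau_b)\Bigr).
\]
All four summands are positive semidefinite. Therefore $\tr G_0^2=\tr(GG_0)\ge\frac14\tr G^2$. Together with \eqref{eq:purity} and \eqref{eq:split}, this yields $\sum_b|\Phi_b|^2\le3\tr G^2\le3/4$.

For (b), use the normal form $\Phi_b=\sum_rt_r\,x_r\wedge y_r$, where $t_r\ge0$ and the vectors $x_r,y_r$ are orthonormal. The skew matrix $F=\sum_rx_r\wedge y_r$ has operator norm at most one, and so does $T(X_b(F))$. Since $G$ is positive semidefinite with trace one, $\sum_rt_r=\ell(X_b(F))\le1$.
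\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positivity}]
Conditions (L1) and (L2) are inherited by the restriction of $L$ to $\Lambda^4(V'\otimes\CC^2)$ for any subspace $V'\subset V$. By linearity we may therefore assume that $\cR$ is pinched on $V$.

If $0\preceq X,Y\preceq I$, then (L1) gives $0\le L(XY)\le L(I^2)$. So if $L(I^2)=0$, then $L$ vanishes on all products of two elements of $\cH$, and $L(\widehat\cR)=0$ by Lemma~\ref{lem:squares}. Otherwise we normalize $L(I^2)=1$. By (L2), the quadratic form is nonpositive on $\ker\ell$, the orthogonal complement of $I$. Applying this to $X-\ell(X)I$ gives
\begin{equation}\label{eq:reverseCS}
 L(X^2)\le\ell(X)^2\qquad(X\in\cH).
\end{equation}

Put $\sigma=-(\cR+\omega)-a\Id$. Under either hypothesis $\sigma\ge0$, so $\sigma=\sum_rF_r\otimes F_r$ for some bivectors $F_r$. Moreover $-\cR=a\Id+\sigma^\flat$. Lemma~\ref{lem:squares} and \eqref{eq:reverseCS} now give
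\begin{equation}\label{eq:master}
 L(-\widehat\cR)
 =\frac a2-\frac16\sum_{r,b}L\bigl(X_b(F_r)^2\bigr)
 \ge\frac a2-\frac16\sum_{b=1}^3\sigma(\Phi_b,\Phi_b).
\end{equation}

In case (i) we have $\sigma\le4a\Id$, so the last sum is at most $3a$ by Lemma~\ref{lem:bivectors}(a). In case (ii) we have $\sigma(F,F)\le a$ for each unit decomposable $F$. As $F\mapsto\sigma(F,F)^{1/2}$ is a seminorm, Lemma~\ref{lem:bivectors}(b) gives $\sigma(\Phi_b,\Phi_b)\le a$, and the sum is again at most $3a$. In both cases the right-hand side of \eqref{eq:master} is nonnegative.
\end{proof}

\section{The Thom polynomial has only real roots}\label{sec:roots}

For a real element $Q\in\Lambda^4E$, put $p_Q(X)=\Ber e^{X-Q}$. We say that $p_Q$ is \emph{real-rooted} if, for every $X\in\cH$, the monic polynomial $s\mapsto p_Q(X+sI)$ has only real roots. Our aim here is the following statement.

\begin{theorem}\label{thm:roots}
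If $\cR$ is admissible, then $P_\cR=p_{-\widehat\cR}$ is real-rooted.
\end{theorem}

\subsection{Hyperbolicity and stability}
A real homogeneous polynomial $h$ is hyperbolic with respect to a vector $e$ if $h(e)\ne0$ and $s\mapsto h(x+se)$ has only real roots for every real $x$. Its cone is the set of $x$ for which all these roots are negative. G\aa rding's theorem \cite{Garding} states that this cone is open and convex, and that $h$ is hyperbolic with respect to each of its elements, with the same cone.

Call a polynomial on $\cH$ \emph{stable} if it does not vanish at $X+\ii\,Y$ for any $X\in\cH$ and $Y\succ0$. By Hurwitz's theorem, a nonzero limit of stable polynomials of bounded degree is stable.

Suppose that $p_Q$ is real-rooted. Then its homogenization
\begin{equation}\label{eq:homog}
 (X,w)\longmapsto\Ber e^{X-w^2Q}
\end{equation}
is hyperbolic with respect to $(I,0)$. At $w=0$ it is the Moore determinant, so its cone contains $(Y,0)$ for every $Y\succ0$. By G\aa rding's theorem, $s\mapsto p_Q(X+sY)$ has only real roots. In particular, \emph{if $p_Q$ is real-rooted, then it is stable}.

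\subsection{Roots cannot collide}
The factor $\beta$ in the next lemma allows some eigenvalues of the matrix to be infinite. This is needed because $\cH$ is not compact.

\begin{lemma}\label{lem:simple}
Let $Q\in\Lambda^4E$ be real, and suppose that $L(Q)>0$ for every Lorentzian $L$ with $L(I^2)>0$. Let $\beta\in\Lambda^{2m}E$ be real, let $X_0\in\cH$, and suppose that
\[
 p(X)=\Ber\bigl(\beta\,e^{X_0+X-Q}\bigr)
\]
is stable. Then $s\mapsto p(sI)$ vanishes at $s=0$ to order at most one.
\end{lemma}

\begin{proof}
Write $\mu(\psi)=\Ber(\beta\,e^{X_0-Q}\psi)$, so that $p(X)=\sum_j\mu(X^j)/j!$. Let $k$ be the least integer for which $h(X)=\mu(X^k)$ is not identically zero. Then $h(X)=k!\lim_{\varepsilon\downarrow0}\varepsilon^{-k}p(\varepsilon X)$ is stable. By homogeneity $h(I)\ne0$, so $k$ is also the order of vanishing of $p(sI)$. Suppose that $k\ge2$, and define
\[
 L(\psi)=\frac{\mu(I^{k-2}\psi)}{\mu(I^k)},\qquad q(X)=L(X^2).
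\]

We claim that $L$ is Lorentzian. If $Z$ has positive definite imaginary part, the polynomial $s\mapsto h(Z+sI)$ has degree $k$, and its roots lie in the open lower half-plane. By the Gauss--Lucas theorem its derivative of order $k-2$ does not vanish at $s=0$. This derivative is a nonzero multiple of $q(Z)$, so $q$ is stable.

It follows that $q$ has no zero on the positive definite cone. Since $q(I)=1$, it is positive there. Stability and reality also show that, for $X\in\cH$ and $Y\succ0$, the quadratic
\[
 q(X+sY)=q(X)+2sL(XY)+s^2q(Y)
\]
has real roots. Taking $Y=I$, we see that $q\le0$ on the hyperplane $L(IX)=0$, which is (L2). If $X\succ0$ as well, both roots must be negative, so $L(XY)>0$. This gives (L1) by continuity, and proves the claim. Hence $L(Q)>0$.

On the other hand, let $D$ be the derivation of $\Lambda^{\mathrm{even}}E$ that acts on $\Lambda^{2j}E$ as multiplication by $j$. Then $\Ber(D\psi)=n\Ber\psi$. For $\psi=\beta I^{k-2}e^{X_0-Q}$ we have $D\psi=(m+k-2+X_0-2Q)\psi$, and therefore
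\[
 2\mu(I^{k-2}Q)=(m+k-2-n)\,\mu(I^{k-2})+\mu(I^{k-2}X_0).
\]
The two values of $\mu$ on the right are derivatives of $p$ at the origin, of orders $k-2$ and $k-1$. They vanish by the choice of $k$. Thus $L(Q)=0$, a contradiction.
\end{proof}

\subsection{Deformation from constant curvature}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
For $0\le t\le1$ put
\[
 Q_t=(1-t)\frac{I^2}2-t\,\widehat\cR,\qquad p_t=p_{Q_t}.
\]
By Proposition~\ref{prop:positivity}, $Q_t$ satisfies the hypothesis of Lemma~\ref{lem:simple} for $t<1$. Let $\mathcal T$ be the set of $t\in[0,1]$ for which $p_t$ is real-rooted. It is closed, by continuity of the roots of monic polynomials.

We have $0\in\mathcal T$. Indeed, for $X$ as in \eqref{eq:spectral},
\[
 p_0(X+sI)=e^{-\partial_s^2/2}\prod_i(s+\lambda_i)
 =\lim_{r\to\infty}\Bigl(1-\frac{\partial_s^2}{2r}\Bigr)^r\prod_i(s+\lambda_i),
\]
and each operator $1+c\,\partial_s$ with $c\in\RR$ preserves real-rootedness, by Rolle's theorem.

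It remains to show that $\mathcal T$ contains a neighborhood in $[0,1]$ of each of its points $t<1$. If not, there are $t_j\to t$, $X_j\in\cH$ and $y_j>0$ such that
\[
 p_{t_j}\bigl(X_j+\ii\,y_jI\bigr)=0 .
\]
Here the real part of the root has been absorbed into $X_j$.

The numbers $y_j$ are bounded. To see this, expand in a spectral decomposition of $X$:
\[
 p_{t_j}(X+sI)=\sum_{S\subset\{1,\dots,n\}}c_S\prod_{i\notin S}(\lambda_i+s),
 \qquad c_S=\Ber\Bigl(e^{-Q_{t_j}}\prod_{i\notin S}\pi_i\Bigr).
\]
We have $c_\emptyset=1$, and all $c_S$ are bounded independently of $X$ and $j$. Since $|\lambda_i+s|\ge|\operatorname{Im}s|$, the term $S=\emptyset$ dominates once $|\operatorname{Im}s|$ exceeds a fixed constant.

Write $X_j=\sum_i\lambda_{j,i}\pi_{j,i}$. After passing to a subsequence and relabeling, we may assume that $y_j\to y$ and $\pi_{j,i}\to\pi_i$. We may also assume that $\lambda_{j,i}$ tends to $+\infty$ or $-\infty$ for $i\le m$, and to a finite limit $\lambda_i$ for $i>m$. Put $\gamma_j=\prod_{i\le m}\lambda_{j,i}^{-1}$. Then
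\[
 \gamma_je^{X_j}=\gamma_j\prod_i(1+\lambda_{j,i}\pi_{j,i})\longrightarrow\beta\,e^{X_0},
 \qquad \beta=\pi_1\cdots\pi_m,\quad X_0=\sum_{i>m}\lambda_i\pi_i .
\]
Consequently both $\gamma_j\,p_t(X_j+X)$ and $\gamma_j\,p_{t_j}(X_j+X)$ converge, as polynomials in $X$, to
\[
 p(X)=\Ber\bigl(\beta\,e^{X_0+X-Q_t}\bigr).
\]
The polynomial $p(sI)$ is monic of degree $n-m$, so $p\ne0$. The first sequence consists of stable polynomials because $t\in\mathcal T$. Hence $p$ is stable.

The second sequence shows that $p(\ii\,yI)=0$, so $y=0$. But the real polynomials $s\mapsto\gamma_j\,p_{t_j}(X_j+sI)$ vanish at the two distinct points $\pm\ii\,y_j$, both of which tend to zero. Their limit $p(sI)$ therefore vanishes at zero to order at least two, contrary to Lemma~\ref{lem:simple}. We conclude that $\mathcal T=[0,1]$.
\end{proof}

\subsection{Return to real symmetric matrices}
Let $\Sym(V)$ be the space of real symmetric matrices, and define
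\[
 \cO_\cR=\{H\in\Sym(V): P_\cR(H+sI)\ne0\text{ for all }s\ge0\}.
\]
By continuity of roots, the condition $H\in\cO_\cR$ is open in the pair $(\cR,H)$. Also $cI\in\cO_\cR$ for all large $c$, uniformly for $\cR$ in a bounded set.

\begin{corollary}\label{cor:cone}
Let $\cR$ be admissible. Then $\cO_\cR$ is convex and is preserved by adding positive semidefinite matrices. Each $H\in\cO_\cR$ is positive definite and satisfies $0<P_\cR(H)\le\det H$, and the polynomial $s\mapsto P_\cR(H+sI)$ has positive coefficients.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:roots}, $H\in\cO_\cR$ exactly when $(H,1)$ lies in the cone of \eqref{eq:homog} with $Q=-\widehat\cR$. This cone is open and convex, and its closure contains $(Y,0)$ for $Y\succeq0$. The first assertion follows.

Let $H\in\cO_\cR$, and let $Y\in\Sym(V)$ be positive definite. G\aa rding's theorem gives
\[
 P_\cR(H+sY)=\det Y\,\prod_{i=1}^n(s+r_i),\qquad r_i>0.
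\]
Since $P_\cR-\det$ has degree at most $n-2$, we have $\sum_ir_i=\tr(Y^{-1}H)$. Thus $\tr(Y^{-1}H)>0$ for all such $Y$, which forces $H\succeq0$. As $\cO_\cR$ is open, $H\succ0$. Taking $Y=I$ gives the positivity of the coefficients. Taking $Y=H$ gives $\sum_ir_i=n$, hence $\prod_ir_i\le1$ and $0<P_\cR(H)\le\det H$.
\end{proof}

\section{From real roots to total curvature}\label{sec:geometry}

We now prove Theorem~\ref{thm:general} by the envelope method of \cite{GS}. We give the argument in full, since convexity of $\cO_\cR$ lets us work with smooth competitors and with an arbitrary compact obstacle. Throughout, $M$ is an oriented Cartan--Hadamard manifold with admissible curvature. We write $P_x$ and $\cO_x$ for the polynomial and the convex set attached to the curvature operator at $x$.

\subsection{The Thom form and subgradient graphs}
Choose a local oriented orthonormal frame $e_i$. Let $\theta_i$ be the one-forms on $TM$ that give the vertical component of a tangent vector with respect to the Levi-Civita connection. Let $\Omega_{ij}=\sum_{k<l}\cR_{ijkl}\,e^k\wedge e^l$ be the curvature forms, pulled back to $TM$. Put $f(v)=(2\pi)^{-n/2}e^{-|v|^2/2}$. The Mathai--Quillen form is
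\[
 \Theta=f\sum_{0\le k\le n/2}\frac1{2^kk!\,(n-2k)!}\sum_{i_1,\dots,i_n}\epsilon_{i_1\cdots i_n}\,
 \Omega_{i_1i_2}\cdots\Omega_{i_{2k-1}i_{2k}}\,\theta_{i_{2k+1}}\cdots\theta_{i_n}.
\]
Denote its term with $k=0$ by $\Upsilon=f\,\theta_1\wedge\dots\wedge\theta_n$.

For an $n$-form $\Psi$ on $TM$, let $\Psi(A,W)$ be its value on the $n$ vectors whose horizontal and vertical components are the columns of the matrices $A$ and $W$. Expanding the exponential in \eqref{eq:P}, with $\xi_i$ recording the frame index and $\eta_k$ recording the one-form $e^k$, gives
\begin{equation}\label{eq:graph}
 \Theta(I,H)=f\,P_x(H),\qquad\Upsilon(I,H)=f\det H
 \qquad\bigl(H\in\Sym(T_xM)\bigr).
\end{equation}

Let $B\subset M$ be compact and convex. Let $u\colon B\to(-\infty,+\infty]$ be lower semicontinuous, convex and somewhere finite, and extend it by $+\infty$ to $M$. Its subgradient graph is
\[
 \Sigma_u=\{(x,v)\in TM: u(x)<\infty,\ u(y)\ge u(x)+\langle v,\exp_x^{-1}y\rangle\text{ for all }y\}.
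\]
When $u=0$ on $B$ we write $\Sigma_B$. We use the following facts, which hold in every Cartan--Hadamard manifold.

\begin{proposition}[{\cite[Lemmas 3.1--3.3, Propositions 3.4 and 3.5]{GS}}]\label{prop:GS}
Let $u$ be as above.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Sigma_u$ is an oriented $n$-dimensional Lipschitz submanifold of $TM$. At almost every $(x,v)\in\Sigma_u$, the columns of $(A,I-A)$ form an oriented tangent basis, for a symmetric $A$ with $0\preceq A\preceq I$. At such a point, if $H\succ0$ and $(I+H)^{-1}\succ A$, then some smooth function with Hessian $H$ at $x$ touches $u$ from below at $x$.
\item If $u_j$ are functions of the same kind on $B$ and $u_j\uparrow u$ pointwise, then $\int_{\Sigma_{u_j}}\Psi\to\int_{\Sigma_u}\Psi$ for every continuous compactly supported $n$-form $\Psi$.
\item $\Theta$ is integrable on $\Sigma_u$, and $\int_{\Sigma_u}\Theta=1$.
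\item If $C$ is a convex body with boundary $\Gamma$, then $\Upsilon\ge0$ on $\Sigma_C$ and $\int_{\Sigma_C}\Upsilon=\cG(\Gamma)/|S^{n-1}|$.
\end{enumerate}
\end{proposition}

\subsection{The envelope}
For a nonempty compact set $C\subset M$, let
\[
 \mathcal N(C)=\{(x,v)\in TM: x\in C,\ \langle v,\exp_x^{-1}y\rangle\le0\text{ for all }y\in C\}.
\]

\begin{proposition}\label{prop:envelope}
There are a function $u$ as in Proposition~\ref{prop:GS} and a Borel set $Z\subset\Sigma_u\cap\mathcal N(C)$ such that $\int_Z\Upsilon\ge1$.
\end{proposition}

\begin{proof}
Choose $o\in M$ and $r>0$ so that the distance $d_o$ from $o$ is less than $r$ on $C$. Let $B=\{d_o\le r+1\}$. Let $\cF$ be the family of smooth functions $\varphi$ on $M$ such that
\[
 \varphi<0\ \text{ on }C,\qquad \nabla^2\varphi(x)\in\cO_x\ \text{ for all }x\in B.
\]
These functions are convex on $B$ by Corollary~\ref{cor:cone}. Since $\nabla^2d_o^2\succeq2I$, the family contains $c\,(d_o^2-r^2)$ for all large $c$. Put $u=\sup\cF$ on $B$. Then $u$ is lower semicontinuous and convex, $u\le0$ on $C$, and $u=+\infty$ where $d_o>r$. In particular, $\Sigma_u$ lies over the interior of $B$.

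\smallskip\noindent\emph{Smooth approximation.}
Let $\chi_\varepsilon$ be a smooth convex function with $\chi_\varepsilon(t)=|t|$ for $|t|\ge\varepsilon$, and put
\[
 \varphi\vee_\varepsilon\psi=\tfrac12\bigl(\varphi+\psi+\chi_\varepsilon(\varphi-\psi)\bigr).
\]
This function lies between $\max(\varphi,\psi)$ and $\max(\varphi,\psi)+\varepsilon$. Its Hessian is a convex combination of $\nabla^2\varphi$ and $\nabla^2\psi$ plus a positive semidefinite term. By Corollary~\ref{cor:cone}, if $\varphi,\psi\in\cF$, then $\varphi\vee_\varepsilon\psi\in\cF$ for small $\varepsilon$. By Lindel\"of's theorem $u$ is the supremum of a countable subfamily of $\cF$. Hence there is a sequence $u_j\in\cF$ with $u_j\uparrow u$ on $B$.

Define smooth $n$-forms $\Psi_0=\Theta,\Psi_1,\dots,\Psi_n$ on $TM$ by
\[
 \Theta(A,W+sA)=\sum_ks^k\,\Psi_k(A,W).
\]
Over the interior of $B$, the set $\Sigma_{u_j}$ is the graph of $\nabla u_j$. By \eqref{eq:graph} and Corollary~\ref{cor:cone}, the forms $\Psi_k$ and $\Upsilon-\Theta$ are nonnegative on this graph. Multiply them by nonnegative test functions supported over the interior of $B$, and apply Proposition~\ref{prop:GS}(2). We obtain
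\begin{equation}\label{eq:limit}
 \Psi_k\ge0\quad(0\le k\le n),\qquad\Theta\le\Upsilon
 \qquad\text{almost everywhere on }\Sigma_u .
\end{equation}

\smallskip\noindent\emph{The contact set.}
Let $Z=\{(x,v)\in\Sigma_u: x\in C,\ u(x)=0\}$. Since $u\le0$ on $C$, the definition of a subgradient gives $Z\subset\mathcal N(C)$. We shall show that $\Theta=0$ almost everywhere on $\Sigma_u\setminus Z$. Granting this, Proposition~\ref{prop:GS}(3) and \eqref{eq:limit} give
\[
 1=\int_Z\Theta\le\int_Z\Upsilon,
\]
as required.

Suppose, then, that $(x,v)\in\Sigma_u\setminus Z$ is a point at which Proposition~\ref{prop:GS}(1) and \eqref{eq:limit} apply, and that $\Theta(A,I-A)>0$. We first find $H\in\cO_x$ with $(I+H)^{-1}\succ A$.

Diagonalize $A$, with eigenvalues $a_1,\dots,a_m>0$ and $a_{m+1}=\dots=a_n=0$, and put $h_i=a_i^{-1}-1$ for $i\le m$. Multilinearity gives constants $c_S$, with $c_\emptyset=1$, such that
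\[
 \Theta\bigl(\operatorname{diag}(z_i),\operatorname{diag}(w_i)\bigr)
 =f\sum_{S\subset\{1,\dots,n\}}c_S\prod_{i\in S}z_i\prod_{i\notin S}w_i .
\]
It follows that $\Theta(A,I-A+sA)=f\,a_1\cdots a_m\,g(s)$, where
\[
 g(s)=\sum_{S\subset\{1,\dots,m\}}c_S\prod_{i\le m,\ i\notin S}(h_i+s).
\]
The polynomial $g$ is monic of degree $m$, its coefficients are nonnegative by \eqref{eq:limit}, and $g(0)>0$. So there are $\varepsilon,c>0$ with $g(s-\varepsilon)\ge c\,(1+s)^m$ for all $s\ge0$. For $\Lambda\ge1$ put
\[
 H=\operatorname{diag}(h_1-\varepsilon,\dots,h_m-\varepsilon,\Lambda,\dots,\Lambda).
\]
Uniformly in $s\ge0$,
\[
 \frac{P_x(H+sI)}{(\Lambda+s)^{n-m}}=g(s-\varepsilon)+O\Bigl(\frac{(1+s)^m}{\Lambda}\Bigr).
\]
Hence $H\in\cO_x$ when $\Lambda$ is large. In particular $H\succ0$, and by construction $(I+H)^{-1}\succ A$.

\smallskip\noindent\emph{Raising the envelope.}
By Proposition~\ref{prop:GS}(1), a smooth function $\varphi$ with $\nabla^2\varphi(x)=H$ touches $u$ from below at $x$. Recall that either $x\notin C$ or $\varphi(x)=u(x)<0$. For small $\kappa,\delta>0$, the function
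\[
 \psi=\varphi+\kappa\bigl(\tfrac12\delta^2-d_x^2\bigr)
\]
therefore has the following properties on the closed ball $U\subset B$ of radius $\delta$ about $x$:
\[
 \nabla^2\psi(y)\in\cO_y\ \text{ for }y\in U,\qquad
 \psi<0\ \text{ on }U\cap C,\qquad
 \psi<u\ \text{ on }\partial U,\qquad
 \psi(x)>u(x).
\]
The open sets $\{u_j>\psi\}$ increase and cover the compact set $\partial U$, so $u_j>\psi$ on $\partial U$ for some $j$. For small $\varepsilon'>0$, the function $u_j\vee_{\varepsilon'}\psi$ agrees with $u_j$ near $\partial U$ and is negative on $U\cap C$. Extended by $u_j$ outside $U$, it belongs to $\cF$. Its value at $x$ exceeds $u(x)$, which contradicts the definition of $u$.
\end{proof}

\subsection{Proof of the main theorems}
Theorem~\ref{thm:main} is a special case of Theorem~\ref{thm:general}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\Gamma$ bound the convex body $C$, so that $\mathcal N(C)=\Sigma_C$. Take $u$ and $Z$ from Proposition~\ref{prop:envelope}. Two Lipschitz submanifolds of the same dimension have the same tangent spaces at almost every point of their intersection. Hence Proposition~\ref{prop:GS}(4) gives
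\[
 1\le\int_Z\Upsilon\le\int_{\Sigma_C}|\Upsilon|=\frac{\cG(\Gamma)}{|S^{n-1}|}.
\]

Next let $N$ be a closed immersed submanifold with image $C$. The natural map $\iota\colon\nu N\to TM$ is an immersion of the $n$-dimensional normal bundle. Let $\nu_-\subset\nu N$ consist of the vectors $v$ for which the second fundamental form $\langle\mathrm{II},v\rangle$ is negative semidefinite. If $(x,v)\in\mathcal N(C)$, the function $\langle v,\exp_x^{-1}(\cdot)\rangle$ on $N$ has a maximum at each preimage of $x$. Its first and second derivatives there show that $(x,v)\in\iota(\nu_-)$.

With respect to the natural volume density of $\nu N$, we have $|\iota^*\Upsilon|=f(v)\,|\det S_v|$. Take $Z$ from Proposition~\ref{prop:envelope}. Comparing tangent spaces as before and integrating in polar coordinates on the fibers, we get
\[
 1\le\int_Z\Upsilon\le\int_{\nu_-}f(v)\,|\det S_v|
 =\frac1{|S^{n-1}|}\int_{\nu_-\cap\,\nu^1N}|\det S_v| .
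\]
Here we used $(2\pi)^{-n/2}\int_0^\infty e^{-t^2/2}t^{n-1}\,dt=|S^{n-1}|^{-1}$. The set $-\nu_-$ contributes the same amount, and $S_v=0$ on $\nu_-\cap(-\nu_-)$. This proves \eqref{eq:CL}.
\end{proof}

\begin{remark}\label{rem:example}
Hypothesis (i) does not imply nonpositive cosectional curvature. Let $n\ge6$ be even, let $J$ be an orthogonal complex structure on $V$, and put
\[
 S=(J\otimes J)^\flat,\qquad\cR_t=-2\Id+tS\qquad(0\le t\le1).
\]
By \eqref{eq:flat}, $S$ differs from the involution $\Lambda^2J$ by a four-form. Thus a modification of $\cR_t$ has eigenvalues $-2\pm t$, and (i) holds in a neighborhood of the whole segment. However,
\[
 \cR_1(J,J)=\frac{n-5}3\,|J|^2>0,
\]
whereas nonpositive cosectional curvature implies $\cR\le0$.

To realize $\cR_1$ on a manifold, start from hyperbolic space of curvature $-2$. In normal coordinates, add $-\frac13\chi(|x|)\sum_{k,l}S_{ikjl}x_kx_l$ to $g_{ij}$. Here $0\le\chi\le1$ equals one near the origin, and is chosen so that its support and the functions $t\chi'(t)$ and $t^2\chi''(t)$ are small. The new curvature operator is then uniformly close to $\cR_{\chi(|x|)}$. The resulting Cartan--Hadamard manifold satisfies (i) everywhere and has curvature operator $\cR_1$ at the origin.
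\end{remark}

\appendix

\section{An exact obstruction in dimension eight}

A single example shows that neither the constant $5$ in (i) nor the constant $2$ in (ii) can be increased in Proposition~\ref{prop:positivity} or Theorem~\ref{thm:roots}. It limits the method, and is not a counterexample to Conjecture~\ref{conj}.

Let $J_1,J_2,J_3$ be anticommuting orthogonal complex structures on $V=\RR^8$ with $J_3=\pm J_1J_2$. For $t\ge0$ put
\[
 \sigma_t=\Id+t\sum_bJ_b\otimes J_b,\qquad\cR=-\sigma_t^\flat .
\]
The bivectors $J_b$ are orthogonal and $|J_b|^2=4$, so $\sigma_t$ has eigenvalues $1$ and $1+4t$. The sectional curvatures of $\cR$ lie in $[-1-t,-1]$. At $t=1$, both (i) and (ii) hold with $a=1$.

The operators $T_b=\ii\,J_b\otimes\tau_b$ are commuting traceless Hermitian involutions of $E$. Choose the sign of $J_3$ so that $T_1T_2T_3=1$. Their common fixed space $E_0$ then has complex dimension four and is preserved by $\jj$. Orthogonal projection induces an algebra homomorphism $\operatorname{pr}\colon\Lambda E\to\Lambda E_0$, which acts on $\cH$ by compression of operators. Define
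\[
 L(\psi)=\tfrac12\Ber_{E_0}(\operatorname{pr}\psi).
\]
Then $L(X^2)$ is the Moore determinant of the $2\times2$ quaternionic matrix $\operatorname{pr}X$. This determinant has signature $(1,5)$, and its forward cone consists of the positive definite matrices. So $L$ is Lorentzian, and $L(I^2)=1$.

We have $\operatorname{pr}X_b(J_b)=\operatorname{pr}I$. For $c\ne b$, the operator $T(X_c(J_b))$ anticommutes with $T_b$, so $\operatorname{pr}X_c(J_b)=0$. Lemma~\ref{lem:squares} therefore gives
\[
 L(-\widehat\cR)=\frac{1-t}2,
\]
which is negative for every $t>1$. Finally, let $\Pi\in\cH$ correspond to the orthogonal projection onto $E_0^\perp$. Then
\[
 \lim_{\lambda\to\infty}\lambda^{-6}P_\cR(\lambda\Pi+sI)=s^2+t-1 .
\]
Thus $P_\cR$ is not real-rooted on $\cH$ for any $t>1$.

\end{document}
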